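\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newcommand{\p}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\tr}{tr}

\title{Cram\'er-type moderate deviation for permutation statistics\\ with arbitrary limit laws}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove Cram\'er-type moderate deviation theorems for permutation statistics of any fixed order, whether or not they are asymptotically normal. The basic result is a strong approximation. Every such statistic can be coupled with an explicit Gaussian polynomial so that, for all $u\ge\log n$, the two differ by more than $C\delta u^{\kappa}$ with probability at most $e^{-u}$. Here $\delta$ measures the influence of individual entries of the permutation matrix, and $C,\kappa$ depend only on the order. Nothing else is assumed, and the scale $\delta$ cannot be improved. For double-indexed statistics we give a bound that is sharp up to a factor $\log n$. Applications include weighted chi-square approximations to permutation $p$-values of distance and kernel tests, graph correlation with growing degrees, and degenerate statistics of higher order. The proof rests on a regularity lemma with polynomial bounds for vector-valued Gaussian polynomials.
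\end{abstract}

\section{Introduction}
Given a real array $\xi$ with $2d$ indices in $[n]$ and a uniform random permutation $\pi$ of $[n]$, consider the permutation statistic of order $d$
\begin{equation}\label{stat}
W=\sum_{i_1,\dots,i_d}\xi(i_1,\dots,i_d,\pi(i_1),\dots,\pi(i_d)).
\end{equation}
The case $d=1$ is the combinatorial sum of \citet{Hoe}. The case $d=2$ gives the double-indexed permutation statistics (DIPS), which go back to \citet{Dan}. Berry--Esseen bounds were obtained by \citet{Bol} for $d=1$, and by \citet{Zhao} and \citet{BC} for $d=2$.

An absolute error bound says little about a small $p$-value. For that purpose one needs a Cram\'er-type theorem, which controls the ratio of the true tail probability to its approximation. For $d=1$, see \citet{CFS}, \citet{LZ} and \citet{LLL}. The starting point of this paper is the theorem of \citet{LSX} for $d=2$. They write a standardized DIPS as $\sum_i a(i,\pi(i))+\sum_{i\ne j}b(i,j,\pi(i),\pi(j))$ and assume, among other things, that $\max|a|$ and
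\begin{equation}\label{rowsum}
\max_{i,\pi}\sum_j|b(i,j,\pi(i),\pi(j))|
\end{equation}
are small. When their bounds are of order $n^{-1/2}$, the normal approximation has relative error $O((1+x^3)/\sqrt n)$ for $0\le x\le n^{1/6}$.

Many DIPS in common use fall outside this theorem. Distance covariance and kernel test statistics are degenerate, and their limits are weighted sums of chi-square variables. Other DIPS are asymptotically normal although \eqref{rowsum} is of order one. In the non-normal case, \citet{SDH} proved weak convergence, without a relative error bound. \citet{Zou} gave exponential upper bounds for the tails of general DIPS, which do not identify the tail probability. The chi-square moderate deviations of \citet{FLS} concern sums of independent vectors of fixed dimension. The invariance principles of \citet{Rot}, \citet{MOO} and \citet{FKMW} allow arbitrary limit laws on product spaces and slices, but they bound absolute errors.

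Our aim is to treat all statistics \eqref{stat} at once. We write $W$ as a polynomial in the centered permutation matrix, and let $Q$ be the same polynomial of a Gaussian matrix with the same covariance. Theorem \ref{main} gives a coupling with
\[
\p(|W-Q|>C\delta u^\kappa)\le e^{-u}\qquad\text{for all }u\ge\log n,
\]
where $\delta$ is an explicit influence parameter, typically of order $n^{-1/2}$ when $\Var Q=1$. This is a nonlinear analogue of the quantile inequality of \citet{KMT}. It requires no bound on \eqref{rowsum}, no spectral condition and no non-degeneracy. It reduces moderate deviations for $W$ to a question about the tail of $Q$, and we deduce relative error bounds for both normal and non-normal limits.

The proof interpolates between the two matrices. An exchangeable pair, with couplings in the style of \citet{Bol} and \citet{Gol}, leaves an error in which a smoothed indicator is differentiated three times. A direct estimate forces a smoothing width of order $\delta^{1/3}$. To reach $\delta$, we remove two derivatives by Gaussian integration by parts. This idea comes from the Wasserstein bounds for normal approximation of \citet{LNP} and \citet{Bon}, which \citet{FK} turned into moderate deviations. The obstacle for a general polynomial is that its gradient may vanish. We show that, up to an error $e^{-p}$, the gradient of every Gaussian polynomial lies in a smoothly varying subspace of dimension at most $p^C$ (Lemma \ref{reg}). Related decompositions are due to \citet{Kane}, \citet{DS} and \citet{Jon}, but they do not provide polynomial bounds, which are essential here. We obtain such bounds by asking for containment in a module instead of an algebra. The same relaxation was used for ideals of polynomials by \citet{LaZ}.

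Section 2 states the main results and Section 3 gives three applications. The main results are proved in Section 4. Section 5 contains the proofs of the applications and of the lemmas.

\section{Main Results}
Throughout, $n\ge3$. Unless stated otherwise, $C$ and $c$ are positive constants that depend only on $d$ and may change from line to line. We write $|\cdot|$ for the Euclidean norm of a vector, matrix or tensor, and $\|\cdot\|_p$ for the $L^p$ norm.

A \emph{cell} is a pair $z=(i,k)\in[n]^2$. A \emph{matching} is a set of cells with no two in the same row or column. The letters $S,T$ denote matchings. For $M\in\R^{n\times n}$, put $M_T=\prod_{z\in T}M_z$ and $\partial_T=\prod_{z\in T}\partial/\partial M_z$. We call a polynomial \emph{admissible} if it has the form $f(M)=\sum_{|T|\le d}\hat f(T)M_T$, and we define
\begin{equation}\label{delta}
\|f\|^2=\sum_T n^{-|T|}\hat f(T)^2,\qquad \delta=\delta(f)=\max_{T\ne\emptyset}\|\partial_Tf\|.
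\end{equation}
Let $H$ be the space of matrices whose row and column sums vanish, and let $\Pi$ be the orthogonal projection onto $H$. With $y$ a standard Gaussian vector in $\R^{n\times n}$, set
\[
X_{ik}={\bf 1}\{\pi(i)=k\}-\frac1n,\qquad G=\frac{\Pi y}{\sqrt{n-1}}.
\]
Both matrices have mean zero and covariance $\Pi/(n-1)$.

\begin{prop}\label{rep}
Every statistic \eqref{stat} can be written as $W=f(X)$ with $f$ admissible of degree at most $d$. For every such $f$,
\[
\|f(G)\|_2\le C\|f\|,\qquad \|f(G)-f(0)\|_2\le C\sqrt n\,\delta .
\]
\end{prop}

From now on $W=f(X)$ and $Q=f(G)=q(y)$. The polynomial $f$ is not unique, and the results hold for every choice. In the \emph{quantile coupling}, $W$ and $Q$ are realized as nonincreasing functions of a single uniform variable on $(0,1)$.

\begin{theo}\label{main}
There are constants $C$ and $\kappa$, depending only on $d$, such that for every admissible $f$ the quantile coupling satisfies
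\[
\p(|W-Q|>C\delta u^{\kappa})\le e^{-u}\qquad\text{for all }u\ge\log n .
\]
\end{theo}

For DIPS we can find the correct powers of $u$. In this case
\begin{equation}\label{quad}
f(M)=f(0)+\sum_z a(z)M_z+\sum_{z,z'}b(z,z')M_zM_{z'},
\end{equation}
where $b$ is symmetric and vanishes when $z,z'$ share a row or a column. Put
\[
\alpha=\max_z|a(z)|,\qquad \beta=\max_{z,z'}|b(z,z')|,\qquad \gamma^2=\max_z\frac1n\sum_{z'}b(z,z')^2,
\]
so that $\delta\le\alpha+2\beta+2\gamma$, and let
\[
r(u)=(\alpha u+\gamma u^{3/2}+\beta u^2)\log n .
\]

\begin{theo}\label{main2}
For $f$ as in \eqref{quad}, the quantile coupling satisfies $\p(|W-Q|>Cr(u))\le e^{-u}$ for all $u\ge\log n$, with an absolute constant $C$.
\end{theo}

\begin{remark}\label{sharp}
The scale $\delta$ in Theorem \ref{main} is optimal, already for $d=1$. Moreover, for large $n$ and every $u\in[\log n,n]$, there is a DIPS for which every coupling satisfies $\p(|W-Q|>c\,r(u)/\log n)>e^{-u}$. Thus Theorem \ref{main2} is sharp up to the factor $\log n$. Both examples are in Section \ref{sec-sharp}. We have not tried to optimize $\kappa$ for $d\ge3$.
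\end{remark}

We turn to relative errors, beginning with DIPS. After an orthogonal change of the variable $y$,
\[
Q=f(0)+\sum_k(\lambda_ky_k^2+\mu_ky_k),\qquad \lambda_1\ge\lambda_2\ge\cdots .
\]
The upper tail of $Q$ may end abruptly, as for $Q=-y_1^2$, so a relative error bound must involve the spread of this tail. We measure it by
\[
\sigma_+^2=\sum_{k\ge2:\ \lambda_k\ge0}(\lambda_k^2+\mu_k^2),\qquad \tau(u)=\max\{\lambda_2,\ \sigma_+/\sqrt u\}.
\]

\begin{theo}\label{md2}
Let $f$ be as in \eqref{quad}, and let $u\ge\log n$ satisfy $0<r(u)\le c\,\tau(u)$. Then for every $x$ with $\p(Q>x)\ge e^{-u}$,
\[
\left|\frac{\p(W>x)}{\p(Q>x)}-1\right|\le C\,\frac{r(u)}{\tau(u)} .
\]
Here $c$ and $C$ are absolute constants.
\end{theo}

For general $d$, normalize $f$ so that $\E Q=0$ and $\Var Q=1$. Let $q=q_1+\dots+q_d$ be the Wiener chaos decomposition, and put
\[
\varepsilon(Q)=\Big\|\sum_{j=1}^d j^{-1}\ip{\nabla q}{\nabla q_j}-1\Big\|_2 .
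\]
This is the usual Malliavin--Stein measure of non-normality. If $Q$ lies in a single chaos, then $\varepsilon(Q)^2\le\E Q^4-3$ \citep[Chapter 5]{NP}. If $d=2$, then $\varepsilon(Q)^2=\sum_k(8\lambda_k^4+9\lambda_k^2\mu_k^2)\le9\max_k\lambda_k^2$.

\begin{theo}\label{mdd}
Suppose that $\E Q=0$ and $\Var Q=1$. There is $\kappa=\kappa(d)$ for which the following statements hold.
\begin{itemize}
\item[(i)] For every $u\ge\log n$,
\[
\int_{\R}\left|\log\frac{\p(W>x)+e^{-u}}{\p(Q>x)+e^{-u}}\right|dx\le C\delta u^\kappa .
\]
\item[(ii)] If $x\ge0$ and $(\delta+\varepsilon(Q))(x^2+\log n)^\kappa\le1$, then
\[
\left|\frac{\p(W>x)}{1-\Phi(x)}-1\right|\le C(\delta+\varepsilon(Q))(x^2+\log n)^\kappa .
\]
\item[(iii)] Let $d\ge2$ and $\nu>0$. Suppose that the homogeneous part of $q$ of degree $d$ is at least $\nu$ at some unit vector. If $\p(Q>x)=e^{-u}$ with $u\ge\nu\log n$ and $\delta u^\kappa\le c$, then
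\[
\left|\frac{\p(W>x)}{\p(Q>x)}-1\right|\le C\delta u^\kappa .
\]
In this part, $c$ and $C$ depend on $d$ and $\nu$.
\end{itemize}
\end{theo}

\begin{remark}
Part (i) has no hypothesis on $Q$. It shows that, down to tail probabilities $e^{-u}$, the relative error is small outside a set of thresholds of small Lebesgue measure whenever $\delta u^\kappa$ is small. Parts (ii) and (iii) are pointwise statements for normal and non-normal limits. For statistics that satisfy the conditions of \citet{LSX} with bounds of order $n^{-1/2}$, their estimate is sharper than ours, since it has no logarithms and a smaller power of $x$. The gain here is that those conditions, the restriction to $d=2$ and the normality of the limit are all removed.
\end{remark}

\section{Applications}
We give one example each of a weighted chi-square limit, a normal limit for which \eqref{rowsum} is not small, and a limit of higher degree.

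\subsection{Distance and kernel tests}
Let $A,B$ be symmetric $n\times n$ matrices with zero diagonals, zero row sums and entries in $[-1,1]$. Let
\begin{equation}\label{AB}
W=\sum_{i\ne j}A_{ij}B_{\pi(i)\pi(j)},\qquad Q=\frac1{n-1}\sum_{k,l}\lambda_k(A)\lambda_l(B)\,y_{kl}^2,
\end{equation}
where $\lambda_k(\cdot)$ are the eigenvalues. If $A$ and $B$ are $U$-centered distance or kernel matrices \citep{SR}, then $W$ is a multiple of the unbiased distance covariance or Hilbert--Schmidt independence statistic of the permuted sample. Hence $\p(W>x)$ is the exact permutation $p$-value.

\begin{theo}\label{app1}
Suppose that at least two of the products $\lambda_k(A)\lambda_l(B)$ are at least $\nu n^2$, where $\nu>0$. If $\log n\le u\le c\,n^{1/3}(\log n)^{-2/3}$ and $\p(Q>x)\ge e^{-u}$, then
\[
\left|\frac{\p(W>x)}{\p(Q>x)}-1\right|\le \frac{Cu^{3/2}\log n}{\sqrt n},
\]
where $c$ and $C$ depend only on $\nu$.
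\end{theo}

The hypothesis can be checked on the observed matrices, and no sampling model is involved. On the normal scale $u\approx x^2/2$, the error and the range are the classical $x^3/\sqrt n$ and $x\le n^{1/6}$, up to logarithms.

\subsection{Graph correlation with growing degrees}
Take two $k$-regular graphs on $[n]$, with $1\le k\le n/2$. Let $N$ count the edges of the first graph that $\pi$ maps to edges of the second. This is the association statistic of \citet{FR}. After standardization, the quantity \eqref{rowsum} is bounded away from zero for every $k$.

\begin{theo}\label{app2}
Let $s_n=nk(n-1-k)/(\sqrt2(n-1)^2)$ and $\epsilon_n=k^{-1}+n^{-1/2}+k/n$. There are absolute constants $C,\kappa$ such that
\[
\left|\frac{\p(N-\E N>xs_n)}{1-\Phi(x)}-1\right|\le C\epsilon_n(x^2+\log n)^\kappa
\]
whenever $x\ge0$ and $\epsilon_n(x^2+\log n)^\kappa\le1$.
\end{theo}

\subsection{Degenerate statistics of higher order}
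Let $d\ge2$, and let $A,B$ be symmetric arrays on $[n]^d$ with entries in $[-1,1]$. Assume that they vanish when two indices coincide and that their sums over any one index vanish. Put
\[
W=\sum_{i_1,\dots,i_d}A_{i_1\dots i_d}B_{\pi(i_1)\dots\pi(i_d)},\qquad
Q=(n-1)^{-d/2}\sum_{\substack{i_1,\dots,i_d\\k_1,\dots,k_d}}A_{i_1\dots i_d}B_{k_1\dots k_d}\,y_{i_1k_1}\cdots y_{i_dk_d}.
\]

\begin{theo}\label{app3}
Suppose that $\ip{A}{v^{\otimes d}}\ip{B}{w^{\otimes d}}\ge\nu n^d$ for some unit vectors $v,w$ and some $\nu>0$. There are $c,C$, depending on $d$ and $\nu$, such that if $\p(Q>x)=e^{-u}$ with $u\le n^c$, then
\[
\left|\frac{\p(W>x)}{\p(Q>x)}-1\right|\le Cn^{-c}.
\]
If also $u\ge\log n$, the left side is at most $Cu^{\kappa}/\sqrt n$, with $\kappa=\kappa(d)$.
\end{theo}

\section{Proof of main results}
Section \ref{sec-rep} proves Proposition \ref{rep}. Section \ref{sec-tool} states two tools, Proposition \ref{frame} and Theorem \ref{tool}, from which Theorems \ref{main} and \ref{main2} follow in Section \ref{sec-main}. The tools are proved in Sections \ref{sec-tool-proof} and \ref{sec-frame}, and the relative error bounds in Section \ref{sec-md}.

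We use standard facts of Gaussian analysis; see \citet{NP}. A function is called smooth if it is $C^\infty$ and all its derivatives grow at most polynomially. For a smooth vector field $v$, put $\nabla^*v=\ip vy-\operatorname{div}v$, so that $\E\ip v{\nabla g}=\E g\nabla^*v$. On polynomials of degree at most $d$, the operators $\nabla$ and $\nabla^*$ have $L^2$ norm at most $C$, in every dimension. A scalar or vector-valued polynomial $g$ of degree at most $k$ satisfies the hypercontractive inequality
\begin{equation}\label{hyp}
\|g\|_p\le p^{k/2}\|g\|_2,\qquad\text{and hence}\qquad \p(|g|>e\,p^{k/2}\|g\|_2)\le e^{-p}\qquad(p\ge2).
\end{equation}
For a vector $a$ and a symmetric matrix $B$,
\begin{equation}\label{hw}
\|\ip ay+\ip y{By}-\tr B\|_p\le C\sqrt p\,(|a|+|B|)+Cp\|B\|_{\rm op}.
\end{equation}

\subsection{A representation of general permutation statistics}\label{sec-rep}
Comparing coefficients gives, for admissible $g$,
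\begin{equation}\label{norms}
\|g-g(0)\|^2\le\frac1n\sum_z\|\partial_zg\|^2\le d\|g\|^2,\qquad \sum_Sn^{-|S|}\|\partial_Sg\|^2\le2^d\|g\|^2 .
\end{equation}

\begin{proof}[Proof of Proposition \ref{rep}]
The statistic is a linear combination of products of $d$ entries of the permutation matrix $P$. Such a product vanishes unless its distinct cells form a matching $T$, in which case it equals $P_T$. Substituting $P_z=X_z+1/n$ gives the representation.

Let $\mathcal D=\sum_{z,z'}\E(G_zG_{z'})\partial_z\partial_{z'}$. Then $f(G)$ is the Wick ordering of $g(G)$, where $g=e^{\mathcal D/2}f$. The covariance of two cells in different rows and columns is $1/(n^2(n-1))$, and the other pairs annihilate admissible polynomials. So on these polynomials $\mathcal D=(\sum_z\partial_z)^2/(n^2(n-1))$. By \eqref{norms} and the Cauchy--Schwarz inequality, $\|\sum_z\partial_zf\|\le(dn^3)^{1/2}\|f\|$. Therefore $g$ is admissible and $\|g\|\le e^d\|f\|$. As $g$ is multilinear, the Wick ordering of $g(G)$ equals $\E\{g(y/\sqrt{n-1})\mid G\}$, whose $L^2$ norm is at most $2^{d/2}\|g\|$. This proves the first inequality. The second follows because \eqref{norms} gives $\|f-f(0)\|^2\le n\delta^2$.
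\end{proof}

\subsection{A general coupling bound}\label{sec-tool}
For a smooth function $g$ and a smooth vector field $v$, define the following functions of $y$:
\[
[g]=|g|+|\nabla g|+|\nabla^2g|,\qquad \ell(v)=|v|+|\nabla v|+|\nabla^*v|+|\nabla\nabla^*v|.
\]
Since $\nabla^*(gv)=g\nabla^*v-\ip{\nabla g}v$, we have
\begin{equation}\label{prod}
\ell(gv)\le C[g]\,\ell(v).
\end{equation}

\begin{prop}\label{frame}
Let $F:\R^N\to\R^N$ be a polynomial map of degree at most $d-1$, and let $p\ge C$. There are smooth vector fields $v_1,\dots,v_N$ such that
\[
\Big\|\sum_{z=1}^N\ell(v_z)^2\Big\|_p\le\Lambda,\qquad \E\sum_{z=1}^N\big(F_z-\ip{v_z}F\big)^2\le e^{-2p}\|F\|_2^2 .
\]
Here $\Lambda=Cp^C$ in general, and $\Lambda=Cp$ if $d\le2$.
\end{prop}

The coordinate vectors satisfy the second inequality, but for them the first sum is of order $N$. The point is that $\Lambda$ does not depend on $N$ or $F$.

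To state the second tool, let
\[
\delta_T(M)=\|(\partial_Tf)(M+\cdot)\|=\Big(\sum_Sn^{-|S|}\big(\partial_S\partial_Tf(M)\big)^2\Big)^{1/2},\qquad \delta_*(M)=\max_{T\ne\emptyset}\delta_T(M).
\]
Thus $\delta_*(M)$ is the parameter \eqref{delta} of the admissible polynomial $f(M+\cdot)$.

\begin{theo}\label{tool}
Let $p\ge C\log n$ and $\eta\ge\delta$. Suppose that, for independent $X$ and $G$,
\begin{equation}\label{cond}
\p\big(\delta_*(X\cos\theta+G\sin\theta)>\eta\big)\le e^{-p}\qquad\text{for all }\theta\in[0,\pi/2].
\end{equation}
Then, with $\Lambda$ as in Proposition \ref{frame}, the quantile coupling satisfies
\[
\p\big(|W-Q|>C\eta(\Lambda\log n+p+p^{d/2})\big)\le e^{-p/4}.
\]
\end{theo}

\subsection{Proof of Theorems \ref{main} and \ref{main2}}\label{sec-main}
\begin{proof}[Proof of Theorem \ref{main}]
We use induction on $d$, the case $d=0$ being trivial. Let $Z$ be $X$ or $G$. The induction hypothesis, Proposition \ref{rep} and \eqref{hyp} show that every admissible $g$ of degree at most $d-1$ satisfies
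\begin{equation}\label{ind}
\p\Big(|g(Z)|>Cu^C\max_S\|\partial_Sg\|\Big)\le2e^{-u},\qquad u\ge\log n,
\end{equation}
where the maximum includes $S=\emptyset$.

Fix $t\in[0,1]$ and $T\ne\emptyset$. With independent standard normal variables $\zeta_S$, independent of $Z$, let
\[
g(M)=\sum_S\zeta_S\,n^{-|S|/2}(\partial_S\partial_Tf)(tM).
\]
For each matching $S'$, the polynomial $\partial_{S'}g$ is a centered Gaussian vector with $\E\|\partial_{S'}g\|^2\le2^d\delta^2$, by \eqref{norms}. A union bound over at most $n^C$ matchings gives $\max_{S'}\|\partial_{S'}g\|\le C\delta\sqrt u$ with probability at least $1-e^{-u}$. By \eqref{ind}, $\p(|g(Z)|>C\delta u^C)\le3e^{-u}$.

Given $Z$, the variable $g(Z)$ is centered normal with standard deviation $\delta_T(tZ)$. Hence $|g(Z)|\ge\delta_T(tZ)/2$ with conditional probability at least $1/2$, and $\p(\delta_T(tZ)>C\delta u^C)\le6e^{-u}$. Replacing $u$ by $Cu$ and summing over $T$, we get
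\[
\p(\delta_*(tZ)>C\delta u^C)\le e^{-u},\qquad u\ge\log n.
\]
Apply this first to $f$ with $tZ=G\sin\theta$. Then, given $G$, apply it to $f(G\sin\theta+\cdot)$ with $tZ=X\cos\theta$. This proves \eqref{cond} with $\eta=C\delta p^C$. Theorem \ref{tool} with $p=Cu$ completes the induction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
Here $\delta_*(M)\le\alpha+2\beta+2\gamma+2\max_z|\ip{b(z,\cdot)}M|$. Bernstein's inequality for combinatorial sums \citep[Theorem 4.3]{BDR} states that, for any matrix $A$,
\begin{equation}\label{bern}
\p(|\ip AX|\ge t)\le4\exp\Big(-\frac{ct^2}{n^{-1}|A|^2+t\max_z|A_z|}\Big).
\end{equation}
Also, $\ip{b(z,\cdot)}G$ is centered normal with variance at most $2\gamma^2$. A union bound over $z$ gives \eqref{cond} with $\eta=C(\alpha+\gamma\sqrt p+\beta p)$. Apply Theorem \ref{tool} with $p=Cu$ and $\Lambda=Cp$.
\end{proof}

\subsection{Proof of Theorem \ref{tool}}\label{sec-tool-proof}
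Let $h(t)=(1+e^{-t})^{-1}$. Then $|h''|\le h'$ and $|h'''|\le h'$. In particular, $h'(t+t')\le e^{|t'|}h'(t)$. The next lemma is proved in Section \ref{sec-lem}.

\begin{lem}\label{ibp}
For $j=1,2,3$, let $s,c_j,e_j,\rho_j$ be smooth functions and $w_j$ smooth vector fields such that $c_j=\ip{w_j}{\nabla s}+e_j+\rho_j$. Put
\[
\bar c=\sum_j[c_j],\qquad \mu=\sum_j\big(\ell(w_j)+|e_j|+|\nabla e_j|\big),\qquad \rho=\sum_j|\rho_j|.
\]
Then, for $k\in\{2,3\}$ and every smooth function $\omega$,
\begin{align}
|\E h^{(k)}(s)c_j\omega|&\le C\,\E h'(s)(|\omega|+|\nabla\omega|)(\mu+\rho),\label{ibp1}\\
|\E h'''(s)c_1c_2c_3|&\le C\,\E h'(s)\,\bar c\,(\mu^2+\mu\rho+\bar c\rho).\label{ibp2}
\end{align}
\end{lem}

\begin{proof}[Proof of Theorem \ref{tool}]
We may assume that $\delta>0$ and, by scaling, that $\eta=1$. Then $|\hat f(T)|\le1$ for $T\ne\emptyset$. Consequently, each fixed moment of $\delta_*(X\cos\theta+G\sin\theta)$ is at most $n^C$.

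We first record two deterministic facts. By \eqref{norms}, applied to each $(\partial_zf)(M+\cdot)$,
\begin{equation}\label{sumT}
\sum_{|T|=m}\delta_T(M)^2\le Cn^{m+1}\delta_*(M)^2,\qquad m\ge1.
\end{equation}
Next, suppose that a matrix $E$ has bounded entries and is supported on a set $R$ of at most $C$ cells. Taylor's formula gives
\begin{equation}\label{taylor}
\partial_Tf(M+E)=\sum_{T\subset T'\subset T\cup R}E_{T'\setminus T}\,\partial_{T'}f(M).
\end{equation}
In particular,
\begin{equation}\label{local}
|f(M+E)-f(M)|+\delta_*(M+E)\le C\delta_*(M).
\end{equation}

\medskip\noindent\emph{Step 1: a chain of permutations.}
Let $(i_1,i_2)$ be a uniform pair of distinct indices, and let $I_0=\{i_1,i_2\}$. For $j=0,\dots,d$ in turn, choose a uniform injection $\iota_j:I_j\to[n]$ and put $I_{j+1}=I_j\cup\iota_j(I_j)$. By some fixed rule, choose a permutation $\tau_j$ that fixes all points outside $I_{j+1}$ and satisfies $\tau_j(\iota_j(i))=i$ for $i\in I_j$. All these choices are independent of $\pi$ and $y$. Define
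\[
\pi_0=\pi,\qquad\pi_{j+1}=\pi_j\circ\tau_j,\qquad R_j=I_j\times\pi_j(I_j),
\]
and let $X_j$ be the centered matrix of $\pi_j$. The rectangles $R_j$ increase with $j$ and have at most $C$ cells. The matrix $X_{j+1}-X_j$ is supported on $R_{j+1}$.

Each $\pi_j$ is uniform and independent of the auxiliary choices. On $I_j$ we have $\pi_j=\pi_{j+1}\circ\iota_j$. Hence, given $\pi_{j+1}$, the set $I_j$ is uniform among the sets of its size, and the restriction of $\pi_j$ to it is a uniform injection. It follows that, for every matching $T$,
\begin{equation}\label{rect}
\p(T\subset R_j\mid\pi_{j+1},y)\le Cn^{-2|T|}.
\end{equation}

Let $\Delta$ be the change in $X_0$ when $\pi(i_1)$ and $\pi(i_2)$ are exchanged. It is a function of $(i_1,i_2,\pi(i_1),\pi(i_2))$, so by the same argument it is independent of $\pi_1$. The pair $(X_0,X_0+\Delta)$ is exchangeable, and $\E(\Delta\mid\pi)=-2X_0/(n-1)$. Therefore every matrix-valued function $V$ satisfies
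\begin{equation}\label{stein}
\E\ip{X_0}{V(X_0)}=\frac{n-1}4\,\E\ip{\Delta}{V(X_0+\Delta)-V(X_0)}.
\end{equation}
Taking $V$ linear shows that $\frac{n-1}4\E\,\Delta\otimes\Delta$ is the covariance of $G$.

\medskip\noindent\emph{Step 2: interpolation.}
Fix $x\in\R$ and $\theta\in[n^{-2},\pi/2]$. Put
\[
Y_j=X_j\cos\theta+G\sin\theta,\qquad \Psi(M)=h(f(M)-x),\qquad \psi(\theta,x)=\E\Psi(Y_0).
\]
Note that $|\partial_x\psi|=-\partial_x\psi=\E h'(f(Y_j)-x)$ for every $j$. Let $t,t'$ be independent uniform variables on $[0,1]$, independent of everything else. By \eqref{stein} and Gaussian integration by parts,
\begin{align*}
\E\ip{X_0}{\nabla\Psi(Y_0)}&=\tfrac{n-1}4\cos\theta\;\E\nabla^2\Psi(Y_0+t\Delta\cos\theta)[\Delta,\Delta],\\
\E\ip{G}{\nabla\Psi(Y_0)}&=\tfrac{n-1}4\sin\theta\;\E\nabla^2\Psi(Y_1)[\Delta,\Delta].
\end{align*}
The second line uses that $Y_1$ has the law of $Y_0$ and is independent of $\Delta$. Set
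\[
\Delta_1=\Delta_2=\Delta,\qquad\Delta_3=X_0+t\Delta-X_1,\qquad E=(X_1+t'\Delta_3-X_2)\cos\theta .
\]
Combining the two identities gives
\begin{equation}\label{third}
\partial_\theta\psi=-\tfrac{n-1}4\sin\theta\cos^2\theta\;\E\nabla^3\Psi(Y_2+E)[\Delta_1,\Delta_2,\Delta_3].
\end{equation}
The matrices $\Delta_j$ belong to $H$ and are supported on $R_1$. The matrix $E$ is supported on $R_2$. All of them have bounded entries and are independent of $y$.

\medskip\noindent\emph{Step 3: integration by parts.}
Condition on everything except $y$. Write $s_0=f(Y_2)-x$ and $s=f(Y_2+E)-x$, viewed as functions of $y$. Let $c_j$, $c_{jk}$ and $c_{123}$ be the first, second and third derivatives of $f$ at $Y_2+E$ in the directions $\Delta_j$ indicated by the subscripts. The integrand in \eqref{third} is
\begin{equation}\label{chain}
h'''(s)c_1c_2c_3+h''(s)(c_{12}c_3+c_{13}c_2+c_{23}c_1)+h'(s)c_{123}.
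\end{equation}
Apply Proposition \ref{frame} to $F=\nabla s_0$. The resulting fields $v_z$, indexed by cells, depend on the conditioning only through $\pi_2$. Put $K=\sqrt{n-1}/\sin\theta$ and
\[
w_j=K\sum_z(\Delta_j)_zv_z,\qquad \rho_j=K\sum_z(\Delta_j)_z(F_z-\ip{v_z}F),\qquad b_j=c_j-\ip{\nabla f(Y_2)}{\Delta_j}.
\]
As $\Delta_j\in H$, we have $\ip{\nabla f(Y_2)}{\Delta_j}=K\ip F{\Delta_j}=\ip{w_j}{\nabla s_0}+\rho_j$. So Lemma \ref{ibp} applies with $e_j=b_j-\ip{w_j}{\nabla(s-s_0)}$. Let
\[
a=1+\delta_*(Y_2),\qquad L=K\sum_{z\in R_1}\ell(v_z),\qquad B_m=\sum_{T\subset R_2,\ |T|\ge m}\delta_T(Y_2).
\]
As a function of $y$, $[\partial_Tf(Y_2)]\le C\delta_T(Y_2)$. Thus \eqref{taylor} gives
\[
[s-s_0]+[c_j]\le Ca,\qquad [b_j]+[c_{jk}]\le CB_2,\qquad |c_{123}|\le CB_3 .
\]
In the notation of the lemma, $\bar c\le Ca$ and $\mu\le Ca(L+B_2)$. After averaging over the conditioning, the expectation of \eqref{chain} is at most, in absolute value,
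\begin{equation}\label{bound}
C\,\E h'(s)\{a^3(L^2+B_2^2)+B_3\}+C\,\E\rho\,a^2(1+L+B_2).
\end{equation}

\medskip\noindent\emph{Step 4: averaging over the rectangles.}
Let $\mathcal G=\{\delta_*(Y_2)\le1,\ \sum_z\ell(v_z)^2\le e\Lambda\}$. This event is determined by $(\pi_2,y)$ and has probability at least $1-2e^{-p}$. We have $K\le n^C$, $B_m\le Ca$, $\|L\|_{2p}\le CK\sqrt\Lambda$ and $\|\rho\|_2\le n^Ce^{-p}$. By H\"older's inequality, the second term of \eqref{bound} and the part of the first term outside $\mathcal G$ are together at most $n^C\Lambda e^{-p/2}$.

On $\mathcal G$, \eqref{local} gives
\begin{equation}\label{harnack}
\delta_*(Y_j)\le C\quad\text{and}\quad h'(s)\le Ch'(f(Y_j)-x),\qquad 0\le j\le d+1.
\end{equation}
Use this with $j=2$, and average over $R_1$ by \eqref{rect}. We obtain
\[
\E\{h'(s)L^2;\mathcal G\}\le CK^2n^{-2}\Lambda|\partial_x\psi|\le\frac{C\Lambda}{n\sin^2\theta}|\partial_x\psi| .
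\]

The same argument does not apply directly to $B_m$, because $R_2$ depends on $\pi_2$. We therefore move along the chain. Put
\[
B_m^{(j)}=\sum_{T\subset R_j,\ |T|\ge m}\delta_T(Y_j),\qquad \tilde B_m^{(j)}=\sum_{T\subset R_j,\ |T|\ge m}\delta_T(Y_{j+1}).
\]
By \eqref{taylor}, $B_m^{(j)}\le\tilde B_m^{(j)}+CB_{m+1}^{(j+1)}$. These sums vanish for $m>d$, so $B_m\le C\sum_{j=2}^d\tilde B_m^{(j)}$ for $m\ge2$. By \eqref{rect} and \eqref{sumT},
\[
\E\{(\tilde B_m^{(j)})^2\mid\pi_{j+1},y\}\le C\sum_{|T|\ge m}n^{-2|T|}\delta_T(Y_{j+1})^2\le Cn^{1-m}\delta_*(Y_{j+1})^2 .
\]
For the $j$th summand, \eqref{harnack} bounds $h'(s){\bf 1}_{\mathcal G}$ by $Ch'(f(Y_{j+1})-x){\bf 1}\{\delta_*(Y_{j+1})\le C\}$. Conditioning on $(\pi_{j+1},y)$ now gives
\[
\E\{h'(s)(B_2^2+B_3);\mathcal G\}\le Cn^{-1}|\partial_x\psi| .
\]
Insert these estimates in \eqref{third}. Since $p\ge C\log n$ and $\Lambda\le Cp^C$,
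\begin{equation}\label{transport}
|\partial_\theta\psi|\le\frac{C\Lambda}{\sin\theta}|\partial_x\psi|+e^{-p/3},\qquad n^{-2}\le\theta\le\pi/2,\quad x\in\R .
\end{equation}

\medskip\noindent\emph{Step 5: the coupling.}
Put $\theta_0=n^{-2}$. Recall that $\partial_x\psi\le0$, and differentiate $\psi$ along the curves $x'(\theta)=\pm C\Lambda/\sin\theta$. By \eqref{transport}, with $r_0=C\Lambda\log n$,
\[
\psi(\theta_0,x+r_0)\le\psi(\pi/2,x)+2e^{-p/3},\qquad \psi(\pi/2,x+r_0)\le\psi(\theta_0,x)+2e^{-p/3}.
\]
At $\theta=\theta_0$, the entries of $Y_0-X_0$ have absolute sum at most $C\sqrt p$ with probability at least $1-e^{-p}$. Taylor's formula and \eqref{cond} at $\theta=0$ then give $|f(Y_0)-f(X_0)|\le Cp^{d/2}$ with probability at least $1-2e^{-p}$. Moreover,
\[
{\bf 1}\{t>p\}-e^{-p}\le h(t)\le{\bf 1}\{t>-p\}+e^{-p}.
\]
So for $r=C(\Lambda\log n+p+p^{d/2})$ and all $x$,
\[
\p(W>x+r)\le\p(Q>x)+Ce^{-p/3},\qquad \p(Q>x)\le\p(W>x-r)+Ce^{-p/3}.
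\]
In the quantile coupling, any two events $\{W>x'\}$ and $\{Q>x\}$ are nested. Hence $\{Q\le x,\,W>x+r\}$ and $\{Q>x,\,W\le x-r\}$ have probability at most $Ce^{-p/3}$. By Proposition \ref{rep} and \eqref{hyp}, $Q$ lies in a fixed interval of length $C\sqrt n\,p^{d/2}$, with integer endpoints, with probability at least $1-e^{-p}$. Summing over the integers $x$ in this interval gives $\p(|W-Q|>r+1)\le e^{-p/4}$.
\end{proof}

\subsection{Proof of Proposition \ref{frame}}\label{sec-frame}
The general case follows from the next lemma, which is proved in Section \ref{sec-lem}. It places the values of a polynomial map, up to an exponentially small error, in the span of polynomially many vector fields that are nearly orthonormal at most points.

\begin{lem}\label{reg}
Let $F:\R^N\to\R^N$ be a polynomial map of degree at most $D=d-1$ with $\|F\|_2=1$, and let $L\ge2$. There are $m\le CL^C$ polynomial maps $g_1,\dots,g_m:\R^N\to\R^N$ of degree at most $D$ with $\|g_k\|_2=1$, and scalar polynomials $A_1,\dots,A_m$, such that
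\[
\Big\|F-\sum_kA_kg_k\Big\|_2\le Ce^{-L/2},\qquad \|\Gamma-I\|_2\le CL^{-D-1}.
\]
Here $\Gamma(y)$ is the $m\times m$ matrix with entries $\ip{g_k(y)}{g_l(y)}$.
\end{lem}

\begin{proof}[Proof of Proposition \ref{frame}]
Assume that $\|F\|_2=1$, and apply Lemma \ref{reg} with $L=8p$. By \eqref{hyp}, $\|\Gamma-I\|_L\le C/L$. Therefore $\p(|\Gamma-I|>1/4)\le e^{-L}$ for $p\ge C$.

Let $\chi:\R\to[0,1]$ be smooth, equal to one on $[0,1/16]$ and to zero on $[1/4,\infty)$. Let $U(y)$ be the matrix with columns $g_k(y)$, and put
\[
V=\chi(|\Gamma-I|^2)\,U\Gamma^{-1}U^{\top}.
\]
This is the cutoff times the orthogonal projection onto the span of the $g_k(y)$. Let $v_z$ be the columns of $V$. Then $\ip{v_z}F=(VF)_z$, and
\[
\|F-VF\|_2\le Ce^{-L/2}+\|F\|_4\,e^{-L/4}\le e^{-p}.
\]

Write $v_z=\sum_k\phi_{zk}g_k$, where $\phi_{zk}=\sum_l\chi(|\Gamma-I|^2)(\Gamma^{-1})_{kl}(g_l)_z$. As a function of $\Gamma$, each entry of $\chi(|\Gamma-I|^2)\Gamma^{-1}$ is bounded by $C$, and so are its first two derivatives. Put $Z=m+\sum_k(\ell(g_k)+|\nabla^2g_k|)$. The chain rule gives $\sum_z[\phi_{zk}]^2\le CZ^C$, and then \eqref{prod} gives $\sum_z\ell(v_z)^2\le CZ^C$. Each of $g_k$, $\nabla g_k$, $\nabla^2g_k$, $\nabla^*g_k$ and $\nabla\nabla^*g_k$ is a polynomial of degree at most $d$ with $L^2$ norm at most $C$. By \eqref{hyp}, $\|Z\|_{Cp}\le Cmp^{d/2}$. This proves the general case.

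Now let $d\le2$, so that $F=a+By$. Put $K=\lceil C_1p\rceil$, where $C_1$ is a large absolute constant. If $P$ is a constant orthogonal projection of rank at most $K$, then its columns $P_z$ satisfy
\begin{equation}\label{proj}
\Big\|\sum_z\ell(P_z)^2\Big\|_p\le C\big\|K+|Py|^2\big\|_p\le Cp .
\end{equation}
If $B$ has rank less than $K$, take $v_z=P_z$, where $P$ projects onto the span of $a$ and the range of $B$.

Otherwise, let $b_1\ge b_2\ge\cdots$ be the singular values of $B$, and let $P$ project onto the first $K$ left singular vectors. Let $J$ be the symmetric matrix that multiplies the $k$th of these vectors by $b_K/b_k$ and is the identity on their orthogonal complement. Put $g=JF$, and rescale $F$ so that $\E|g|^2=|Ja|^2+|JB|^2=1$. Then $\|JB\|_{\rm op}=b_K\le K^{-1/2}$. Gaussian concentration gives $\p(|g|<1/2)\le e^{-2p}$ and $\|g\|_{20p}\le C$.

Let $\chi$ be a smooth function that is bounded together with its derivatives, with $\chi(t)=1/t$ for $t\ge1/4$ and $0\le t\chi(t)\le1$ for $t\ge0$. Define
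\[
w=Jg,\qquad\phi_z=\chi(|g|^2)\,((I-P)g)_z,\qquad v_z=P_z+\phi_zw .
\]
We have $\ip wF=|g|^2$ and $(I-P)g=(I-P)F$. So the vector $(F_z-\ip{v_z}F)_z$ has norm at most ${\bf 1}\{|g|<1/2\}$. Since $\|F\|_2\ge1$, this gives the second assertion.

For the first assertion, note that $\sum_z[\phi_z]^2\le C(1+|g|)^6$, $|w|\le|g|$ and $|\nabla w|\le1$. By \eqref{hw}, applied to the symmetric part of $J^2B$, we have $\|\nabla^*w\|_{4p}\le C\sqrt p$. By \eqref{hyp}, the affine map $\nabla\nabla^*w$ satisfies the same bound. Together with \eqref{prod} and \eqref{proj}, this gives $\Lambda=Cp$.
\end{proof}

\subsection{Proof of Theorems \ref{md2} and \ref{mdd}}\label{sec-md}
For any coupling and any $r>0$,
\begin{equation}\label{basic}
|\p(W>x)-\p(Q>x)|\le\p(|Q-x|\le r)+\p(|W-Q|>r).
\end{equation}
The first term is handled by the following lemma, also proved in Section \ref{sec-lem}.

\begin{lem}\label{haz}
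Let $Q=q(y)$ be a nonconstant polynomial, and let $w$ be a polynomial vector field with $\ip w{\nabla q}\ge0$. Let $p\ge2$ and $r,s>0$, and suppose that $\epsilon=4er\|\nabla^*w\|_p/s^2\le1$. Then
\[
\p(|Q-x|\le r)\le\epsilon\,\{\p(Q>x)+e^{-p}\}+2\,\p(Q>x-r,\ \ip w{\nabla q}<s^2).
\]
\end{lem}

\begin{proof}[Proof of Theorem \ref{md2}]
By Theorem \ref{main2}, we can take $r=Cr(u)$ in \eqref{basic} with the last term at most $e^{-2u}$. By Proposition \ref{rep}, $\tau(u)\le\sigma_+\le C\sqrt n\,r(u)$. Thus $e^{-2u}/\p(Q>x)\le1/n\le Cr(u)/\tau(u)$. It remains to bound $\p(|Q-x|\le r)$. Note that $\sigma_+>0$, and let $c_1<1$ be a small absolute constant.

Suppose first that $\lambda_2\ge c_1\sigma_+/\sqrt u$, so that $\lambda_2\ge c_1\tau(u)$. For $\lambda\ge\lambda_2$ and $b\in\R$, the Laplace transform of $\lambda(y_1+b)^2$ is
\[
(1+2\lambda_2t)^{-1/2}\cdot\Big(\frac{1+2\lambda_2t}{1+2\lambda t}\Big)^{1/2}\cdot\exp\Big(-\frac{\lambda b^2t}{1+2\lambda t}\Big).
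\]
The last two factors are Laplace transforms of compound Poisson laws. Their L\'evy densities are $(e^{-s/(2\lambda)}-e^{-s/(2\lambda_2)})/(2s)$ and $b^2e^{-s/(2\lambda)}/(4\lambda)$. Apply this to the first two coordinates of $Q$, after completing squares. It follows that $Q$ has the law of an exponential variable with mean $2\lambda_2$ plus an independent variable. Hence $\p(Q>t-r)\le e^{r/(2\lambda_2)}\p(Q>t)$ for all $t$, which gives $\p(|Q-x|\le r)\le C(r/\lambda_2)\p(Q>x)$.

Suppose next that $\lambda_2<c_1\sigma_+/\sqrt u$, so that $\tau(u)=\sigma_+/\sqrt u$. Let $w_k=2\lambda_ky_k+\mu_k$ for the indices in the definition of $\sigma_+$, and let $w_k=0$ otherwise. Then $\ip w{\nabla q}=|w|^2$ and $\E|w|^2\ge\sigma_+^2$. The function $|w|$ has Lipschitz constant at most $2c_1\sigma_+/\sqrt u$, so $\p(|w|<\sigma_+/2)\le e^{-2u}$. By \eqref{hw}, $\|\nabla^*w\|_{2u}\le C\sigma_+\sqrt u$. Lemma \ref{haz} with $p=2u$ and $s=\sigma_+/2$ finishes the proof.
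\end{proof}

\begin{proof}[Proof of Theorem \ref{mdd}]
Let $\kappa_0$ be the exponent in Theorem \ref{main}. We take $\kappa=\kappa_0+d+1$. By Proposition \ref{rep}, $\delta\ge c/\sqrt n$, so relative errors of order $1/n$ can be absorbed in the bounds.

(i) Let $U$ be the uniform variable in the quantile coupling. The integrand equals
\[
\E\frac{|{\bf 1}\{W>x\}-{\bf 1}\{Q>x\}|}{U+e^{-u}}.
\]
For every $r>0$, the integral is therefore
\[
\E\frac{|W-Q|}{U+e^{-u}}\le(u+1)r+e^u\,\E(|W-Q|-r)_+ .
\]
Take $r=C\delta(2u)^{\kappa_0}$. Integrating the tail bound in Theorem \ref{main} shows that the last expectation is at most $C\delta u^{\kappa_0}e^{-2u}$.

(ii) The variable $\mathsf t(Q)=\E\{\sum_jj^{-1}\ip{\nabla q}{\nabla q_j}\mid Q\}$ is a Stein kernel of $Q$. By \citet[Proposition 3.4]{LNP}, the $p$-Wasserstein distance between $Q$ and a standard normal $Z$ is at most $\|Z\|_p\|\mathsf t(Q)-1\|_p$. By \eqref{hyp}, this is at most $Cp^d\varepsilon(Q)$. The quantile coupling attains this distance. With $u=x^2+2\log n$, Markov's inequality and Theorem \ref{main} give
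\[
\p(|W-Z|>r)\le2e^{-u},\qquad r=C(\delta+\varepsilon(Q))u^{\kappa_0+d}.
\]
Now $r(1+x)\le C$, so $\p(|Z-x|\le r)\le Cr(1+x)(1-\Phi(x))$. Also $e^{-u}\le Cn^{-2}(1-\Phi(x))$. The claim follows from \eqref{basic} with $Z$ in place of $Q$.

(iii) Constants may now depend on $\nu$. If $c$ is small, the hypotheses and the lower bound on $\delta$ force $n$, and hence $u$, to be large.

We first bound $x$ from below. Let $v$ be the unit vector in the hypothesis. Taylor's formula shows that, for $t\ge1$, $q(y+tv)$ is at least $\nu t^d$ plus a term of $L^2$ norm at most $Ct^{d-1}$. For large $t$, it therefore exceeds $\nu t^d/2$ with probability at least $1/2$. A change of measure and the Cauchy--Schwarz inequality give $\p(Q>\nu t^d/2)\ge e^{-t^2}/4$. Taking $t^2=u/2$, we find that $x\ge2x_0$, where $x_0=\nu(u/2)^{d/2}/4$.

Put $p=8(1+1/\nu)u$, so that $e^{-p/4}\le e^{-2u}n^{-2}$. We claim that, for some constant $s\in(0,1)$,
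\begin{equation}\label{grad}
\p(Q\ge x_0,\ |\nabla q|\le s)\le e^{-p/4}.
\end{equation}
Let $K=2p/x_0$, which is bounded because $d\ge2$. Let $m=c_1u$ for a small constant $c_1\le1$, and choose $s$ so that $s^{2m}=e^{-p}$. Define
\[
\omega=h(K(Q-x_0))\,(1+|\nabla q|^2/s^2)^{-m},\qquad \Xi=\nabla^*\nabla q-K|\nabla q|^2-2m|\nabla^2q| .
\]
Since $h'\le h$, the identity $\E\omega\nabla^*\nabla q=\E\ip{\nabla\omega}{\nabla q}$ gives $\E\omega\Xi\le0$.

The polynomial $\nabla^*\nabla q-dq=\sum_j(j-d)q_j$ has degree at most $d-1$. By \eqref{hyp}, there is an event $\mathcal G$ of probability at least $1-2e^{-p}$ on which
\[
|\nabla^*\nabla q-dq|\le Cp^{(d-1)/2},\qquad|\nabla^2q|\le Cp^{(d-2)/2}.
\]
If $c_1$ is small and $u$ is large, then $\Xi\ge1$ on $\mathcal G'=\mathcal G\cap\{Q\ge x_0/2,\ |\nabla q|\le1\}$. On $\mathcal G\setminus\mathcal G'$ we have $\omega\le e^{-p}$. As $\|\Xi\|_2\le Cu$ and $\omega\le1$,
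\[
\E\{\omega;\mathcal G'\}\le\E\{\omega|\Xi|;(\mathcal G')^c\}\le Cue^{-p/2}.
\]
On the event in \eqref{grad}, $\omega\ge2^{-m-1}$. The probability of that event is thus at most $Cu2^ue^{-p/2}+2e^{-p}$, which proves \eqref{grad} for large $u$.

Finally, use \eqref{basic} with $r=C\delta p^{\kappa_0}\le1$, so that its last term is at most $e^{-p}$. Apply Lemma \ref{haz} with $w=\nabla q$, for which $\|\nabla^*w\|_p\le Cp^{d/2}$. Since $x-r\ge x_0$, the result follows from \eqref{grad}.
\end{proof}

\section{Proof of other results}

\subsection{Proof of Theorems \ref{app1}--\ref{app3}}
\begin{proof}[Proof of Theorem \ref{app1}]
Take $a=0$, $f(0)=0$ and $b((i,k),(j,l))=A_{ij}B_{kl}$ in \eqref{quad}. The row sums vanish, so $f(M)=f(\Pi M)$. Hence $f(X)$ and $f(G)$ have the laws in \eqref{AB}. We have $\alpha=0$, $\beta\le1$ and $\gamma\le\sqrt n$. Thus $r(u)\le2\sqrt n\,u^{3/2}\log n$ for $u\le n$, while $\tau(u)\ge\lambda_2\ge\nu n$. Apply Theorem \ref{md2}.
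\end{proof}

\begin{proof}[Proof of Theorem \ref{app2}]
Obtain $A$ and $B$ by subtracting $k/(n-1)$ from the off-diagonal entries of the two adjacency matrices. In \eqref{AB}, $W=2(N-\E N)$ and $\E Q=0$. Also $|A|^2=|B|^2=nk(n-1-k)/(n-1)$, so
\[
\Var Q=\frac{2|A|^2|B|^2}{(n-1)^2}=4s_n^2\ge ck^2 .
\]
We have $\beta\le1$, $\gamma\le k/\sqrt n$ and $\max_j|\lambda_j|\le(k+1)^2/(n-1)$. After division by $2s_n$, it follows that $\delta+\varepsilon(Q)\le C\epsilon_n$. Apply Theorem \ref{mdd}(ii), increasing $\kappa$ to absorb this constant in the hypothesis.
\end{proof}

\begin{proof}[Proof of Theorem \ref{app3}]
Let $f(M)=\sum A_{i_1\dots i_d}B_{k_1\dots k_d}M_{i_1k_1}\cdots M_{i_dk_d}$. It is admissible and satisfies $f(M)=f(\Pi M)$, so $W=f(X)$ and $Q=f(G)$. Its coefficients are at most $d!$ in absolute value, so $\delta\le Cn^{(d-1)/2}$. We have $\E Q=0$, and $\Var Q=d!\,|A|^2|B|^2(n-1)^{-d}$ lies between $\nu^2n^d$ and $Cn^d$. At the unit vector $v\otimes w$, the homogeneous polynomial $q$ is at least $\nu n^{d/2}$.

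After normalization, $\delta\le C/\sqrt n$, and Theorem \ref{mdd}(iii) applies with some constant $\nu'\le1/(4d)$. This gives both assertions for $\nu'\log n\le u\le n^c$ and large $n$. For $u<\nu'\log n$, we use the inequality of \citet{CW}: a Gaussian polynomial of degree at most $d$ and variance one satisfies $\p(|Q-x|\le r)\le Cr^{1/d}$. By \eqref{basic} and Theorem \ref{main} at level $\log n$, the relative error is at most $Cn^{1/(4d)}(n^{-1/2}\log^\kappa n)^{1/d}\le Cn^{-c}$. Bounded $n$ is covered by enlarging $C$.
\end{proof}

\subsection{Proof of Remark \ref{sharp}}\label{sec-sharp}
For $f(M)=\sum_{i,k\le n/2}M_{ik}$ we have $\delta=1$. The variable $W$ takes values in a translate of $\mathbb Z$, and $Q$ is normal with variance of order $n$. In every coupling, $|W-Q|\ge1/4$ with probability at least $1/2-o(1)$.

For the second example, choose $\epsilon,\epsilon'\in\{0,\pm1\}^n$ with zero sums and disjoint supports of size $2\lfloor n/4\rfloor$. For $m\le n/2$, let
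\[
f=f_1f_2,\qquad f_1(M)=\sum_{i\le m}\sum_k\epsilon_kM_{ik},\qquad f_2(M)=\sum_{j>n/2}\sum_l\epsilon'_lM_{jl}.
\]
This polynomial is admissible, with $\alpha=0$, $\beta\le1$ and $\gamma\le\sqrt n$. So $r(u)/\log n\le2\sqrt n\,u^{3/2}$ for $u\le n$.

Since $|f_1(X)|\le m$, inequality \eqref{bern} gives $|W|\le Cm\sqrt{nu}$ with probability at least $1-e^{-u}$. The variables $f_1(G)$ and $f_2(G)$ are independent and normal, with variances of order $m$ and $n$. For large $u$, it follows that $|Q|\ge cu\sqrt{mn}$ with probability at least $3e^{-u}$. Take $m=\lfloor c_1u\rfloor$ with $c_1$ small. In every coupling, $|W-Q|\ge c\sqrt n\,u^{3/2}$ with probability at least $2e^{-u}$. \qed

\subsection{Proof of Lemmas \ref{ibp}--\ref{haz}}\label{sec-lem}
\begin{proof}[Proof of Lemma \ref{ibp}]
Gaussian integration by parts gives
\[
\E h^{(k)}(s)c_j\omega=\E h^{(k-1)}(s)\big(\omega\nabla^*w_j-\ip{w_j}{\nabla\omega}\big)+\E h^{(k)}(s)(e_j+\rho_j)\omega ,
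\]
which implies \eqref{ibp1}. For $k=3$, $j=1$ and $\omega=c_2c_3$, the right side equals
\[
\E h''(s)c_2\omega_1-\E h''(s)c_3\omega_2+\E h'''(s)c_2\omega_3+\E h'''(s)\rho_1c_2c_3,
\]
where $\omega_1=c_3\nabla^*w_1-\ip{w_1}{\nabla c_3}$, $\omega_2=\ip{w_1}{\nabla c_2}$ and $\omega_3=c_3e_1$. Each $\omega_i$ satisfies $|\omega_i|+|\nabla\omega_i|\le C\bar c\mu$. Applying \eqref{ibp1} to the first three terms proves \eqref{ibp2}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{reg}]
We choose a representation of $F$ of minimal cost, where generators of lower degree are much cheaper. Minimality will force the generators to be nearly orthonormal pointwise.

\medskip\noindent\emph{The minimization.}
Put $K=2D+8$, $t_D=1/L$ and $t_{j-1}=t_j^K$ for $1\le j\le D$. Let $\mathcal H_j$ be the $j$th Wiener chaos with values in $\R^N$. Let $\mathcal P_j$ be the space of scalar polynomials of degree at most $j$. Both carry the $L^2$ inner product.

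A \emph{representation} is a tuple $(\mathsf T_0,\dots,\mathsf T_D)$ with $\mathsf T_j\in\mathcal P_{D-j}\otimes\mathcal H_j$, whose images under the linear map $A\otimes g\mapsto Ag$ add up to $F$. Its cost is
\[
\sum_{j=0}^Dt_j\sum_ks_k(\mathsf T_j)^{t_j},
\]
where $s_k(\cdot)$ are the singular values. The chaos decomposition of $F$ has cost at most $D+1$. The spaces have finite dimension, and the cost is continuous and tends to infinity at infinity. So a minimizer exists; fix one.

For $0<t\le1$, the function $\mathsf T\mapsto\sum_ks_k(\mathsf T)^t$ is subadditive \citep{McC}. Consequently, for any vectors $A_k$ and $g_k$,
\begin{equation}\label{schatten}
\sum_ls_l\Big(\sum_kA_k\otimes g_k\Big)^t\le\sum_k(\|A_k\|_2\|g_k\|_2)^t .
\end{equation}

Write the singular value decomposition of each $\mathsf T_j$ as $\sum_gs_gA_g\otimes g$, with unit vectors $A_g$ and orthonormal vectors $g\in\mathcal H_j$. Let $\mathcal V_j$ consist of those $g$ with $s_g\ge e^{-L}$. Our generators are the elements of $\bigcup_j\mathcal V_j$. As $t_jL\le1$, the bound on the cost gives
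\begin{equation}\label{size}
|\mathcal V_j|\le C/t_j,\qquad s_g^{t_j}\ge e^{-1},\qquad\log s_g\le Ct_j^{-2}\qquad(g\in\mathcal V_j).
\end{equation}
In particular $m\le C/t_0=CL^{K^D}$. By \eqref{hyp}, $\|A_gg\|_2\le C$. So the discarded terms at level $j$ have total $L^2$ norm at most
\[
C\sum_{s_g<e^{-L}}s_g\le Ce^{-L(1-t_j)}\sum_gs_g^{t_j}\le Ce^{-L}/t_0\le Ce^{-L/2}.
\]
It remains to estimate $\Gamma$.

\medskip\noindent\emph{Consequences of minimality.}
Write $g\in\mathcal H_j$ as $I_j(\hat g)/\sqrt{j!}$, where $I_j$ is the multiple Wiener--It\^o integral. The tensor $\hat g$ has $j$ symmetric input indices and one output index, and $|\hat g|=\|g\|_2$. For $i<j$ and $v\in\mathcal H_i$, let $a_{gv}$ be the symmetric tensor of order $j-i$ obtained by contracting $\hat g$ with all indices of $\hat v$, the output indices being paired.

Fix $g\in\mathcal V_j$ and $i<j$. Let $\mathcal V$ be either $\mathcal V_i$ or a set consisting of one arbitrary unit vector of $\mathcal H_i$. We claim that
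\begin{equation}\label{contr}
\epsilon^2:=\sum_{v\in\mathcal V}|a_{gv}|^2\le Ct_j^{K-4}.
\end{equation}
The family $\mathcal V$ is orthonormal, so $|\hat g-\sum_va_{gv}\otimes\hat v|^2=1-\epsilon^2$. Let
\[
B_v=\sqrt{i!/j!}\;I_{j-i}(a_{gv}),\qquad R=\sum_{v\in\mathcal V}B_vv,
\]
and let $R^{(0)},\dots,R^{(j)}$ be the chaos components of $R$. By the product formula, the tensor of $R^{(j)}$ is the symmetrization of $\sum_va_{gv}\otimes\hat v$ in its input indices. Symmetrization is an orthogonal projection that fixes $\hat g$. Therefore
\[
\|g-R^{(j)}\|_2^2\le1-\epsilon^2 .
\]
Also $\|B_v\|_2\le1$, so \eqref{hyp} and \eqref{size} give $\|A_gB_v\|_2\le C$ and $\|R\|_2\le C/t_0$.

Form a new representation by replacing the term $s_gA_g\otimes g$ with
\begin{equation}\label{move}
s_gA_g\otimes(g-R^{(j)})+\sum_{v\in\mathcal V}s_gA_gB_v\otimes v-\sum_{l<j}s_gA_g\otimes R^{(l)},
\end{equation}
each term being assigned to the level of its second factor. The coefficients have the permitted degrees, and the represented map is still $F$. We estimate the new cost by \eqref{schatten}.

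At level $j$, the cost decreases by at least
\[
t_js_g^{t_j}\big(1-(1-\epsilon^2)^{t_j/2}\big)\ge\frac{t_j^2\epsilon^2}{2e}.
\]
For $l<j$ we have $t_l\le t_j^K$. By \eqref{size}, $t_l\log s_g\le C$, and clearly $t_l\log(1/t_0)\le C$. Hence each term of the last sum in \eqref{move} adds at most $t_l(Cs_g/t_0)^{t_l}\le Ct_j^K$. If $\mathcal V$ consists of one vector, the middle sum obeys the same bound.

If $\mathcal V=\mathcal V_i$, merge each term of the middle sum with the existing term $s_vA_v\otimes v$. The norm of its coefficient is then at most $s_v+Cs_g\le s_v(1+Cs_ge^L)$. By \eqref{size}, $\log(1+Cs_ge^L)\le Ct_j^{-2}$. The resulting increase in cost is at most
\[
\Big(t_i\sum_{v\in\mathcal V_i}s_v^{t_i}\Big)\big(\exp(Ct_it_j^{-2})-1\big)\le Ct_j^{K-2}.
\]
In both cases, minimality gives $t_j^2\epsilon^2\le Ct_j^{K-2}$. This is \eqref{contr}.

\medskip\noindent\emph{The Gram matrix.}
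Let $v\in\mathcal V_i$ and $l<i$. Regard $\hat v$ as a matrix whose rows carry the output index and $l$ input indices, and whose columns carry the other $i-l$ input indices. By symmetry of $\hat v$, the one-vector case of \eqref{contr} says that the squared operator norm of this matrix is at most $Ct_i^{K-4}$.

Now let $g\in\mathcal V_j$ and $v\in\mathcal V_i$ with $i\le j$. By the product formula, $\ip{g(y)}{v(y)}$ is a sum over $0\le l\le i$ of multiple integrals. The $l$th has $L^2$ norm at most $C|\hat g\otimes_l\hat v|$, where $\otimes_l$ contracts the output index and $l$ input indices. There are three kinds of terms.
\begin{itemize}
\item If $l<i$, the operator norm bound gives $|\hat g\otimes_l\hat v|^2\le Ct_i^{K-4}$.
\item If $l=i<j$, the contraction is $a_{gv}$. By \eqref{contr}, the sum of its squared norm over $v\in\mathcal V_i$ is at most $Ct_j^{K-4}$.
\item If $l=i=j$, the term is the constant $\E\ip gv={\bf 1}\{g=v\}$.
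\end{itemize}
Using \eqref{size} and $t_i\le t_j\le1/L$, we conclude that
\[
\|\Gamma-I\|_2^2\le C\sum_{i\le j}\big(|\mathcal V_i||\mathcal V_j|\,t_i^{K-4}+|\mathcal V_j|\,t_j^{K-4}\big)\le CL^{6-K}=CL^{-2D-2}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma \ref{haz}]
Let $\phi(t)=\min\{(t-x+r)_+,2r\}$ and $b=e\|\nabla^*w\|_p$. The law of $Q$ has no atoms, and $\E(|\nabla^*w|-b)_+\le be^{-p}$. Integration by parts gives
\[
\E\{\ip w{\nabla q};\,|Q-x|\le r\}=\E\phi(Q)\nabla^*w\le2rb\,\{\p(Q>x-r)+e^{-p}\}.
\]
Since $\ip w{\nabla q}\ge0$, it follows that
\[
\p(|Q-x|\le r)\le\tfrac\epsilon2\{\p(Q>x-r)+e^{-p}\}+\p(Q>x-r,\ \ip w{\nabla q}<s^2).
\]
Use $\p(Q>x-r)\le\p(Q>x)+\p(|Q-x|\le r)$ and $\epsilon\le1$, and rearrange.
\end{proof}

\end{document}
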